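# Global Games with Multidimensional Fundamentals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit uniqueness theorem of Frankel, Morris and Pauzner for global games with strategic complementarities assumes a one-dimensional state. We prove it for states of any dimension, with finitely many players and actions and with incentives that increase along one direction of the state space. As noise vanishes, all rationalizable strategies converge to a single limit that does not depend on the prior. We do not assume that the selection is independent of the noise. When all equilibria are extremal, the switching surface is the unique Lipschitz viscosity solution of a Hamilton–Jacobi equation. Unlike in one dimension, the selection can be nonlocal: two games with the same noise and the same payoffs around a state may select different equilibria there.

## 1 Introduction

Coordination problems usually have many equilibria, and a model with many equilibria makes few predictions. The theory of **global games** is the standard remedy. Each player observes the payoff-relevant state with a small private error, and iterated dominance then singles out one equilibrium.

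The theory rests on two theorems. Carlsson and van Damme (1993) allow the state to be a vector, but consider two players with two actions each. Frankel, Morris and Pauzner (2003), henceforth FMP, allow many players and actions, but require the state to be a number. Oury (2013) joins the two settings when the selected equilibrium is the same for every noise distribution. In general, however, the selection does depend on the noise, as FMP show. For such games with a vector of fundamentals, to our knowledge, no general theorem says that play converges as the noise vanishes.

The obstacle is geometric. With a scalar state, a strategy is described by finitely many cutoffs. With a vector state, cutoffs become surfaces. The strategic uncertainty along a surface depends on its orientation, and surfaces belonging to different players and actions may meet at arbitrary angles. FMP's translation argument still compares two equilibria at the same noise level. It does not compare different noise levels, which is what convergence requires.

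This paper settles the question for finite games under uniform versions of FMP's assumptions. Theorem 1 shows that, in every dimension, all rationalizable strategies converge to one strategy profile. The limit is independent of the prior and switches actions on finitely many Lipschitz surfaces. Payoffs need to be monotone in only one direction of the state, and action sets need not be lattices. Theorem 2 gives comparative statics for the limit.

We then identify the limit. Each orientation of a surface defines a one-dimensional global game, obtained by projecting the noise on the normal direction. If these games agree, their common selection prevails (Theorem 3). This covers all games when the noise is rotation invariant. If they disagree, the location of the surface and its slope must be determined together. For games whose pure equilibria are all extremal, the resulting condition is a Hamilton–Jacobi equation (Theorem 4). Finally, a three-player example shows that the selection at a state can depend on payoffs at states that, for small noise, no player there considers possible (Theorem 5).

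The main step is a comparison principle across noise levels. We smooth two candidate limits and slide one against the other until they touch. Near the contact point, all the surfaces that matter are flat, so the picture is a finite arrangement of half-spaces. Such an arrangement has only finitely many kinds of local neighborhoods. An estimate obtained at one noise level can therefore be iterated and applied at every smaller one.

**Related Literature.** In addition to the papers above, Basteck, Daniëls and Heinemann (2013) show that with a scalar state the selection is determined by the noise and the complete information game at that state. Theorem 5 shows that this fails in two dimensions. Fujimoto (2014) studies a particular model of speculative attacks with several fundamentals. Veiel (2025), as summarized and developed by Golden (2026), considers two-player games with symmetric noise in which the state is a normalized payoff matrix, and finds that limit uniqueness can fail. His state space differs from ours, and our results concern any number of players and any bounded noise with a density.

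Our proofs borrow several tools. The bounds on rationalizable play follow Milgrom and Roberts (1990). We handle non-lattice action sets with the pseudo supermodularity of Che, Kim and Kojima (2019). Converting a payoff advantage into a translation of strategies is FMP's idea. Upper and lower limits, quadratic regularization and doubling of variables come from the theory of viscosity solutions (Barles and Souganidis, 1991; Crandall, Ishii and Lions, 1992). Iterating a monotone, translation-invariant operator to measure the speed of a front goes back to Weinberger (1982). Ishii, Pires and Souganidis (1999) and Chatterjee and Souganidis (2021) obtain scaling limits for such operators with a single interface. Here several interfaces interact, and we prove convergence without first knowing a limit equation.

Section 2 describes the model. Section 3 establishes limit uniqueness, and Section 4 studies the selected equilibrium. Section 5 concludes. Proofs not given in the text are in the Appendix.

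## 2 Preliminaries

### 2.1 Actions and best responses

There is a finite set $I$ of at least two players. Player $i$ has a finite partially ordered action set $A_i$ with a least element $\underline a_i$ and a greatest element $\bar a_i\ne\underline a_i$.

Following Che, Kim and Kojima (2019), call $U:A_i\to\mathbb R$ **pseudo supermodular** if
$$U(b)-U(m)\le U(m')-U(c)$$
for all $b,c\in A_i$, all maximal lower bounds $m$ of $\{b,c\}$, and all minimal upper bounds $m'$ of $\{b,c\}$. This is supermodularity if $A_i$ is a lattice, and it holds automatically if $A_i$ is a chain. It is preserved by taking expectations.

For $\mu\in\mathbb R$, write $U'\succeq_\mu U$ if
$$U'(b)-U'(c)\ge U(b)-U(c)+\mu\qquad\text{whenever } b>c.$$
We call $\mu$ the *margin*. Margins add along a chain of such comparisons. The next lemma is a finite case of the individual choice results of Che, Kim and Kojima.

**Lemma 1.** *Let $U$ and $U'$ be pseudo supermodular.*

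*(i) $U$ has a greatest maximizer $\bar\beta(U)$ and a least maximizer $\underline\beta(U)$.*

*(ii) If $U'\succeq_0U$, then $\bar\beta(U')\ge\bar\beta(U)$ and $\underline\beta(U')\ge\underline\beta(U)$. If $U'\succeq_\mu U$ with $\mu>0$, then $\underline\beta(U')\ge\bar\beta(U)$.*

*(iii) If $b\not\le\bar\beta(U)$, then $U(m)>U(b)$ for some $m<b$. The order dual also holds.*

*Proof.* Suppose $U'\succeq_0U$. Let $b$ maximize $U$, let $c$ maximize $U'$, and take $m,m'$ as above. Then
$$0\ge U'(m')-U'(c)\ge U(m')-U(c)\ge U(b)-U(m)\ge0.$$
So $m'$ maximizes $U'$ and $m$ maximizes $U$. Taking $U'=U$ gives (i), since $A_i$ is finite. Taking $c=\bar\beta(U')$ or $b=\underline\beta(U)$ gives the first part of (ii). With a positive margin, the display forces $m'=c$, so $c\ge b$. For (iii), take $c=\bar\beta(U)$. Then $m'>c$, so $U(b)-U(m)\le U(m')-U(c)<0$. ∎

### 2.2 The global game

The state is $\theta=(y,z)\in\mathbb R^{d-1}\times\mathbb R$, where $d\ge1$. Let $e=(0,1)$. Payoffs $u_i(a_i,a_{-i},\theta)$ are continuous in $\theta$. We write $u'(\theta')\succeq_\mu u(\theta)$ if $u_i'(\cdot,a_{-i},\theta')\succeq_\mu u_i(\cdot,a_{-i},\theta)$ for all $i$ and $a_{-i}$. Throughout, we assume that there are positive constants $\kappa,\Lambda,M$ for which the following hold.

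- **(A1) Complementarities.** Each $u_i(\cdot,a_{-i},\theta)$ is pseudo supermodular, and $u_i(\cdot,a'_{-i},\theta)\succeq_0u_i(\cdot,a_{-i},\theta)$ whenever $a'_{-i}\ge a_{-i}$.
- **(A2) Monotonicity in one direction.** $u(\theta+te)\succeq_{\kappa t}u(\theta)$ for all $\theta$ and $t\ge0$.
- **(A3) Regularity.** For $b>c$, the difference $u_i(b,a_{-i},\theta)-u_i(c,a_{-i},\theta)$ is $\Lambda$-Lipschitz in $\theta$, and at each $\theta$ it varies by at most $M$ as $a_{-i}$ varies.

Dominance regions exist by (A2). Together, (A2) and (A3) give
$$u(y',z')\succeq_{\kappa(z'-z)-\Lambda|y'-y|}u(y,z)\qquad\text{whenever }z'\ge z.\tag{1}$$

**Example 1.** Player $i$ invests $a_i\in\{0,\dots,n\}$ and earns $a_i\,(\omega_i\cdot\theta+c_i(a_{-i}))$, with $c_i$ nondecreasing. The assumptions hold whenever $\omega_i\cdot e>0$ for all $i$. Players are exposed to different combinations of the fundamentals, so in general no scalar summarizes the state.

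The prior has a continuous positive density $\varphi$, which may be improper. Player $i$ observes $x_i=\theta+\nu\varepsilon_i$, where $\nu>0$. The noise $\varepsilon=(\varepsilon_i)_{i\in I}$ is independent of $\theta$ and has a joint density $f$ with bounded support. Rescaling $\nu$, we may assume $|\varepsilon_i|\le1$.

Given $x_i=x$, the posterior density of $\varepsilon$ is proportional to $\varphi(x-\nu\varepsilon_i)f(\varepsilon)$. A *profile* is a family $s$ of Borel maps $s_i:\mathbb R^d\to A_i$. The interim payoff from action $b$ is
$$U_i^\nu(b\mid s,x)=\mathbb E\Big[u_i\Big(b,\big(s_j(x+\nu(\varepsilon_j-\varepsilon_i))\big)_{j\ne i},\,x-\nu\varepsilon_i\Big)\,\Big|\,x_i=x\Big].$$
An *equilibrium* is a profile that is optimal against itself at every signal. An action is *rationalizable* at a signal if it survives iterated elimination of interim strictly dominated actions.

It is convenient to describe profiles by sets. A **level** is a pair $\ell=(i,b)$ with $b\in A_i\setminus\{\underline a_i\}$, and $L$ is the set of levels. Let
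$$[s]_\ell=\{x:s_i(x)\ge b\}.$$
Then $s\le s'$ if and only if $[s]_\ell\subset[s']_\ell$ for all $\ell$.

**Lemma 2.** *(i) For each $\nu$ there are equilibria $\underline s^\nu\le\bar s^\nu$ such that every action rationalizable for $i$ at $x$ lies between $\underline s_i^\nu(x)$ and $\bar s_i^\nu(x)$.*

*(ii) There are Lipschitz functions $\tau^0_\ell:\mathbb R^{d-1}\to\mathbb R$ such that every equilibrium $s$ satisfies*
$$\{z>\tau_\ell^0(y)+(M+\Lambda\nu)/\kappa\}\subset[s]_\ell\subset\{z\ge\tau^0_\ell(y)-\Lambda\nu/\kappa\}.$$
*The number $\tau_\ell^0(y)$ depends only on $u(y,\cdot)$, and it weakly falls when these payoffs rise in the order $\succeq_0$.*

## 3 Limit Uniqueness

### 3.1 Existence and comparative statics of the limit

**Theorem 1 (Limit Uniqueness).** *There are $(\Lambda/\kappa)$-Lipschitz functions $\tau_\ell:\mathbb R^{d-1}\to\mathbb R$, $\ell\in L$, which depend on $u$ and $f$ but not on $\varphi$, with the following properties. Let $\Theta^*$ be the complement of the union of their graphs.*

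*(i) There is a profile $s^*$ on $\Theta^*$ such that $s_i^*(y,z)\ge b$ if and only if $z>\tau_{(i,b)}(y)$.*

*(ii) For each compact $Q\subset\Theta^*$ and all sufficiently small $\nu$, we have $\underline s^\nu=\bar s^\nu=s^*$ on $Q$.*

*(iii) For each $\theta\in\Theta^*$, $s^*(\theta)$ is a Nash equilibrium of the complete information game at $\theta$.*

We call the $\tau_\ell$ the **thresholds** and say that $s^*(\theta)$ is **selected** at $\theta$. The set $\Theta^*$ is open and its complement is null. Thus, at almost every signal, each player has exactly one rationalizable action once the noise is small, and this action does not vary with $\nu$ or $\varphi$. For $d=1$ this is FMP's conclusion.

**Theorem 2 (Comparative Statics).** *Let $u$ and $u'$ have thresholds $\tau$ and $\tau'$ under the same noise.*

*(i) If $u'(\theta)\succeq_0u(\theta)$ for all $\theta$, then $\tau'_\ell\le\tau_\ell$ for all $\ell$.*

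*(ii) For each $\delta>0$ there is $\rho$, depending only on $\delta$, $f$ and common constants $\kappa,M$, with the following property. If $u$ and $u'$ coincide at all states with $|y-y^*|\le\rho$, then $|\tau_\ell(y^*)-\tau'_\ell(y^*)|\le\delta$ for all $\ell$.*

Part (ii) says that the influence of distant payoffs fades. Section 4.3 shows that it need not be zero at a positive distance.

### 3.2 A comparison principle

Both theorems follow from one inequality. Recall that sets $X^k\subset\mathbb R^d$ *converge* to $X$ if every point of $X$ is a limit of points $x^k\in X^k$, and every cluster point of such a sequence lies in $X$. Limits are closed, and every sequence of sets has a convergent subsequence (Rockafellar and Wets, 1998, Theorem 4.18).

An **upper limit** of $u$ is a family $X_\ell=\lim_k[\bar s^{\nu_k}]_\ell$, taken for some prior and some sequence $\nu_k\to0$ common to all levels. A **lower limit** is likewise a family $Y_\ell=\lim_k\big(\mathbb R^d\setminus[\underline s^{\nu_k}]_\ell\big)$. Their *boundaries* are
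$$h_\ell(y)=\min\{z:(y,z)\in X_\ell\},\qquad g_\ell(y)=\max\{z:(y,z)\in Y_\ell\}.$$
By Lemma 2, both lie between $\tau^0_\ell$ and $\tau_\ell^0+M/\kappa$. The function $h_\ell$ is lower semicontinuous and $g_\ell$ is upper semicontinuous.

**Proposition 1.** *Let $u$ and $u'$ satisfy (A1)–(A3), possibly with different constants, and let the noise be the same. For each $\delta>0$ there is $\eta>0$, depending only on $\delta$, $f$ and the constants $\kappa,M$ of $u'$, such that the following holds.*

*Let $h$ be the boundary of an upper limit of $u$, let $g$ be the boundary of a lower limit of $u'$, and put $D=\max_\ell(g_\ell-h_\ell)$. Let $B$ be the closed ball with center $y^*$ and radius $\rho$. Suppose that*

- *$u'(y,z)\succeq_0u(y,z)$ for all $y\in B$ and all $z$;*
- *$D<D(y^*)+\eta\rho$ on $\partial B$.*

*Then $D(y^*)\le\delta$.*

When $d=1$, $B$ is a point and $\partial B$ is empty.

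In words, a gap between two limits must grow at a linear rate as one moves away from it. Since gaps are bounded, there are none. The two limits may be taken along unrelated sequences of noise levels and under different priors. This is what yields convergence and prior independence.

## 4 The Selected Equilibrium

### 4.1 One-dimensional sections

For $p\in\mathbb R^{d-1}$, let $\lambda_p(y,z)=z-p\cdot y$. The **section** $\mathcal G(y,p)$ is the one-dimensional global game with state $z$, payoffs $u(a,(y,z))$, and noise $(\lambda_p(\varepsilon_i))_{i\in I}$. It satisfies our assumptions with $d=1$. Denote its thresholds by $\Gamma_\ell(y,p)$. Sections describe play exactly when payoffs depend on a linear index.

**Lemma 3.** *The game $u^{y,p}(a,\theta):=u(a,(y,\lambda_p(\theta)))$ has thresholds $y'\mapsto\Gamma_\ell(y,p)+p\cdot y'$.*

*Proof.* This game satisfies (A1)–(A3) with the same $\kappa$ and $M$. Take a constant prior. The interim payoff at $x$ against a profile $w\circ\lambda_p$ equals the interim payoff in $\mathcal G(y,p)$ at $\lambda_p(x)$ against $w$. So the best-response iterations that define the extremal equilibria in Appendix A correspond under $\lambda_p$. Now apply Theorem 1 to both games. ∎

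**Theorem 3.** *Let $(y,z)\in\Theta^*$. If every section $\mathcal G(y,p)$ with $|p|\le\Lambda/\kappa$ selects the same action profile $a$ at $z$, then $s^*(y,z)=a$.*

Oury (2013) requires agreement across all noise distributions. Under our assumptions, it is enough to have agreement across projections of the given one. This can hold even in games whose selection depends on the noise.

**Corollary 1.** *Suppose that $(O\varepsilon_i)_{i\in I}$ has the same law as $\varepsilon$ for every orthogonal matrix $O$. Then $\tau_\ell(y)=\Gamma_\ell(y,0)$ for all $\ell$ and $y$.*

*Proof.* The noise in $\mathcal G(y,p)$ is distributed as $\sqrt{1+|p|^2}$ times the noise in $\mathcal G(y,0)$. The factor can be absorbed in $\nu$, so all sections at $y$ have the same thresholds. Apply Theorem 3. ∎

### 4.2 A Hamilton–Jacobi equation

Call $u$ **all-or-nothing** if, at every state, each pure Nash equilibrium is either $\underline a$ or $\bar a$. By Theorem 1(iii), all the $\tau_\ell$ then equal one function $\tau$, and all the $\Gamma_\ell$ equal one function $\Gamma$.

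A vector $p$ is a *supergradient* of $\sigma$ at $y$ if $\sigma(y+w)\le\sigma(y)+p\cdot w+o(|w|)$. A *subgradient* is defined by the reverse inequality. A continuous $\sigma$ is a *viscosity solution* of
$$\sigma(y)=\Gamma(y,\nabla\sigma(y))\tag{HJ}$$
if $\sigma(y)\le\Gamma(y,p)$ for every supergradient $p$ at $y$, and $\sigma(y)\ge\Gamma(y,p)$ for every subgradient.

**Theorem 4.** *If $u$ is all-or-nothing, then $\tau$ is the unique Lipschitz viscosity solution of (HJ).*

The equation says that players switch where they would switch in the one-dimensional game normal to the switching surface. If $\Gamma$ does not depend on $p$, it can be solved state by state. Otherwise it links different states.

### 4.3 The selection is nonlocal

**Theorem 5.** *There are two all-or-nothing games with three players, two actions each and $d=2$, sharing a noise distribution that is independent across players, with the following property. Their payoffs coincide on a half-plane, but on a nonempty open subset of it one selects $\bar a$ and the other selects $\underline a$.*

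*Proof.* Let $I=\mathbb Z/3\mathbb Z$ and $A_i=\{0,1\}$. For an index function $T$, let
$$u_i(a,\theta)=a_i\,(T(\theta)+a_{i+1}).$$
An equilibrium in which both actions are used contains a player with $(a_i,a_{i+1})=(1,0)$ and one with $(a_j,a_{j+1})=(0,1)$. This requires both $T\ge0$ and $T\le-1$. So the game is all-or-nothing.

First take $d=1$, $T(z)=z$, a constant prior, and mean-zero noise with $\Pr(\varepsilon_{i+1}>\varepsilon_i)=\pi$ for all $i$. If player $i+1$ uses the cutoff $k$, player $i$'s gain from action 1 at signal $x$ is
$$x+\Pr\big(x+\nu(\varepsilon_{i+1}-\varepsilon_i)>k\big).$$
This is strictly increasing in $x$ and equals $k+\pi$ at $x=k$. The common cutoff $-\pi$ is therefore an equilibrium for every $\nu$, and the threshold is $-\pi$.

Let $\alpha_1,\alpha_2,\alpha_3$ be uniform draws from
$$\{-2,0,2\},\qquad\{-4,1,3\},\qquad\{-3,-1,4\},$$
each perturbed by a uniform variable on $(-\frac12,\frac12)$. These are the familiar nontransitive dice. They have mean zero and $\pi=5/9$. Let $\alpha'_1,\alpha_2',\alpha_3'$ be uniform on $(-1,1)$, for which $\pi=1/2$. Take all these variables independent.

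Now let $d=2$, and define the noise by $\lambda_{-1}(\varepsilon_i)=\alpha_i$ and $\lambda_1(\varepsilon_i)=\alpha_i'$. By Lemma 3, the index $z+y$ has threshold $-\frac59-y$, and the index $z-y$ has threshold $-\frac12+y$. By Theorem 2(i), the index $z+|y|$ has threshold at most $-\frac59-y$.

The indices $z+|y|$ and $z-y$ coincide for $y\le0$. Yet on the open set
$$\Big\{-\tfrac1{36}<y<0,\ \ -\tfrac59-y<z<-\tfrac12+y\Big\},$$
the first selects $(1,1,1)$ and the second selects $(0,0,0)$. ∎

Action 1 gains a foothold where $y>0$. It then spreads across the line $y=0$, along a front whose orientation is favorable to it. The distance it travels does not shrink with the noise.

## 5 Concluding Remarks

Limit uniqueness does not depend on the state being one-dimensional. Monotonicity along a single direction yields a unique, prior-independent limit in every dimension. What does depend on dimension is the ability to read the selection off the complete information game at the realized state. Rotation-invariant noise preserves it, and general noise does not.

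Our results leave some cases untreated. FMP also allow a continuum of players and actions, whereas our argument uses the finiteness of the set of levels. We assume monotonicity and regularity uniformly over the state space. For games that are not all-or-nothing and whose sections disagree, we prove that the limit exists but give no equation for it. We also obtain no rate of convergence.

## References

Barles, G., and P. E. Souganidis (1991): "Convergence of Approximation Schemes for Fully Nonlinear Second Order Equations," *Asymptotic Analysis*, 4, 271–283.

Basteck, C., T. R. Daniëls, and F. Heinemann (2013): "Characterising Equilibrium Selection in Global Games with Strategic Complementarities," *Journal of Economic Theory*, 148, 2620–2637.

Carlsson, H., and E. van Damme (1993): "Global Games and Equilibrium Selection," *Econometrica*, 61, 989–1018.

Chatterjee, S., and P. E. Souganidis (2021): "Convergence of Deterministic Growth Models," arXiv:2108.00538.

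Che, Y.-K., J. Kim, and F. Kojima (2019): "Monotone Comparative Statics without Lattices," arXiv working paper, revised version.

Crandall, M. G., H. Ishii, and P.-L. Lions (1992): "User's Guide to Viscosity Solutions of Second Order Partial Differential Equations," *Bulletin of the American Mathematical Society*, 27, 1–67.

Frankel, D. M., S. Morris, and A. Pauzner (2003): "Equilibrium Selection in Global Games with Strategic Complementarities," *Journal of Economic Theory*, 108, 1–44.

Fujimoto, J. (2014): "Speculative Attacks with Multiple Targets," CARF Working Paper F-340, University of Tokyo.

Golden, D. (2026): "Low-Rank Payoffs and Limit Uniqueness in Global Games," arXiv:2607.23360.

Hoffman, A. J. (1952): "On Approximate Solutions of Systems of Linear Inequalities," *Journal of Research of the National Bureau of Standards*, 49, 263–265.

Ishii, H., G. E. Pires, and P. E. Souganidis (1999): "Threshold Dynamics Type Approximation Schemes for Propagating Fronts," *Journal of the Mathematical Society of Japan*, 51, 267–308.

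Milgrom, P., and J. Roberts (1990): "Rationalizability, Learning, and Equilibrium in Games with Strategic Complementarities," *Econometrica*, 58, 1255–1277.

Oury, M. (2013): "Noise-Independent Selection in Multidimensional Global Games," *Journal of Economic Theory*, 148, 2638–2665.

Rockafellar, R. T., and R. J.-B. Wets (1998): *Variational Analysis*, Springer.

Veiel, R. (2025): "Limits of Global Games," working paper.

Weinberger, H. F. (1982): "Long-Time Behavior of a Class of Biological Models," *SIAM Journal on Mathematical Analysis*, 13, 353–396.

## Appendix A. Proof for Section 2

**Proof of Lemma 2.** (i) Let $s^0\equiv\bar a$ and $s_i^{n+1}(x)=\bar\beta(U_i^\nu(\cdot\mid s^n,x))$. These profiles are Borel. They decrease in $n$ by (A1) and Lemma 1(ii), so they are eventually constant at each signal. Their limit $\bar s^\nu$ is an equilibrium by dominated convergence.

Suppose that the actions surviving $n$ rounds lie below $s^n$, and let $b\not\le s_i^{n+1}(x)$. By Lemma 1(iii), some $m<b$ does strictly better than $b$ against $s^n$. By (A1), it does so against all play below $s^n$, random or not. Hence $b$ is eliminated. The profile $\underline s^\nu$ is constructed dually.

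(ii) For $\ell=(i,b)$, let
$$\tau^0_\ell(y)=\inf\{z:\bar\beta(u_i(\cdot,\bar a_{-i},(y,z)))\ge b\}.$$
This is finite by (A2). By (1) and Lemma 1(ii), it is $(\Lambda/\kappa)$-Lipschitz and monotone in payoffs as claimed. The state lies within $\nu$ of the signal. So for all $s$, $x$ and $t\ge0$,
$$u_i(\cdot,\bar a_{-i},x+te)\ \succeq_{\kappa t-\Lambda\nu}\ U_i^\nu(\cdot\mid s,x)\ \succeq_{\kappa t-\Lambda\nu-M}\ u_i(\cdot,\bar a_{-i},x-te).$$
Lemma 1(ii) now gives both inclusions. ∎

## Appendix B. Proofs for Section 3

We use two elementary facts.

- **(T1)** If the law of the opponents' actions changes by at most $t$ in total variation, then at a fixed state each expected payoff difference between ordered actions changes by at most $Mt$.
- **(T2)** As $\nu\to0$, the posterior of $\varepsilon$ converges to $f$ in total variation, uniformly over bounded sets of signals.

The first follows from (A3), and the second from the continuity and positivity of $\varphi$.

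### B.1 Patterns

Fix a state $\theta^\circ$. The *frozen best response* to a profile $s$ is
$$(Fs)_i(x)=\bar\beta\Big(\mathbb E\,u_i\big(\cdot,(s_j(x+\varepsilon_j-\varepsilon_i))_{j\ne i},\theta^\circ\big)\Big),$$
where $\varepsilon$ has density $f$. The map $F$ is monotone.

A *configuration* is any family $Z=(Z_\ell)_{\ell\in L}$ of subsets of $\mathbb R^d$. Inclusions, intersections and translations are taken level by level. Define
$$\Phi(Z)_\ell=\bigcup\{[Fs]_\ell:\ s\text{ is a profile with }[s]\subset Z\}.$$
Then $\Phi([s])=[Fs]$, and $\Phi$ is monotone and commutes with translations. It also has *range 2*: if $x\in\Phi(Z)_\ell$, and $Z\subset Z'$ within the closed ball of radius 2 around $x$, then $x\in\Phi(Z')_\ell$. To see this, replace $s$ by $\underline a$ outside that ball.

A **pattern** consists of a partition $L=J\cup J^0\cup J^1$ with $J\ne\emptyset$, and slopes $p_\ell\in\mathbb R^{d-1}$ for $\ell\in J$. Write $\lambda_\ell=\lambda_{p_\ell}$, and let $P\ge1$ be the largest norm of these linear forms. We identify the pattern with the configuration
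$$W_\ell=\{\lambda_\ell>0\}\ \ (\ell\in J),\qquad W_\ell=\emptyset\ \ (\ell\in J^0),\qquad W_\ell=\mathbb R^d\ \ (\ell\in J^1).$$
Let $\Psi(Z)_\ell=\Phi(Z)_\ell$ for $\ell\in J$, and $\Psi(Z)_\ell=W_\ell$ otherwise. The operator $\Psi$ is also monotone, commutes with translations, and has range 2.

The pattern is **sustainable** at $\theta^\circ$ if for every $c>0$ there is an integer $N\ge1$ with
$$\Psi^N(W)\supset W+cNe.\tag{2}$$
That is, under best responses it retreats at arbitrarily low speed. The first lemma shows that (2) need only be checked near the origin.

**Lemma 4.** *There is a constant $C$, depending only on the slopes, such that the following holds for all $c\in(0,1)$ and $N\ge1$. If, for each $\ell\in J$, the set $\Psi^N(W)_\ell$ contains every $x$ with $|x|\le CN$ and $\lambda_\ell(x)>cN$, then (2) holds.*

*Proof.* Let $K=2P+1$. Given $x\in\mathbb R^d$, impose one condition on $x'$ for each $\ell\in J$:

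- $\lambda_\ell(x')=\lambda_\ell(x)$ if $|\lambda_\ell(x)|\le KN$;
- $\lambda_\ell(x')\ge KN$ if $\lambda_\ell(x)>KN$;
- $\lambda_\ell(x')\le-KN$ if $\lambda_\ell(x)<-KN$.

This system is solved by $x$, and its right-hand sides are at most $KN$ in absolute value. By Hoffman (1952), each matrix $A$ has a constant $C_A$ such that every feasible system $Ax'\le b$ has a solution with $|x'|\le C_A|b|$. Only finitely many matrices arise here. So there is a solution with $|x'|\le CN$.

The configurations $W-x$ and $W-x'$ agree on the ball of radius $2N$ around the origin. Hence $x\in\Psi^N(W)_\ell$ if and only if $x'\in\Psi^N(W)_\ell$. Also, $\lambda_\ell(x)>cN$ implies $\lambda_\ell(x')>cN$. This proves (2) for $\ell\in J$, and the other levels are immediate. ∎

### B.2 Upper limits produce sustainable patterns

Let $X$ be an upper limit of $u$ with boundary $h$. For a closed ball $B\subset\mathbb R^{d-1}$ and $\gamma>0$, define the continuous functions
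$$H_\ell(y)=\min_{y'\in B}\Big\{h_\ell(y')+\frac{|y-y'|^2}{2\gamma}\Big\}.\tag{3}$$
Let $r_\gamma$ be an upper bound on $|y-y'|$ over all $\ell$, all $y\in B$, and all minimizers $y'$.

**Lemma 5.** *Let $y_0\in B$ be at distance more than $r_\gamma$ from $\partial B$, and let $z_0\in\mathbb R$. Suppose that a pattern $W$ satisfies the following.*

- *For $\ell\in J$, $H_\ell(y_0)=z_0$ and $H_\ell$ is differentiable at $y_0$ with gradient $p_\ell$.*
- *For $\ell\in J^0$, $H_\ell(y_0)>z_0$.*

*Then $W$ is sustainable at $\theta^\circ=(y_0,z_0+t)$ whenever $\kappa t>\Lambda r_\gamma$.*

*Proof.* Fix $c\in(0,1)$, and let $R=(P+1)C+4$. Choose $r>0$ so small that the ball of radius $r_\gamma+2Rr$ around $y_0$ lies in $B$,
$$\kappa(t-2Rr)>\Lambda(r_\gamma+2Rr),\tag{4}$$
and, for $|y|\le2Rr$,
$$|H_\ell(y_0+y)-z_0-p_\ell\cdot y|\le cr/8\ \ (\ell\in J),\qquad H_\ell(y_0+y)>z_0+2Rr\ \ (\ell\in J^0).\tag{5}$$
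Let $(\nu_k)$ be the sequence defining $X$, and put $N=N_k=\lceil r/\nu_k\rceil$. It suffices to show that the hypothesis of Lemma 4 holds for some $k$.

Suppose not. Along a subsequence, there are a fixed $\ell\in J$ and points $x^k\notin\Psi^N(W)_\ell$ such that
$$\nu_kx^k\to(y,z),\qquad|(y,z)|\le Cr,\qquad z-p_\ell\cdot y\ge cr.$$
Let $y'$ attain $H_\ell(y_0+y)$ in (3). Put
$$w=y_0+y-y',\qquad\theta'=\Big(y_0-w,\ z_0-\frac{|w|^2}{2\gamma}\Big),\qquad\zeta=H_\ell(y_0+y)-z_0.$$
Then $|w|\le r_\gamma$, and $\theta'+(y,\zeta)=(y',h_\ell(y'))\in X_\ell$. Moreover, (3) shows that for every level $\ell'$ and all $|\hat y|\le2Rr$,
$$\theta'+(\hat y,\hat z)\in X_{\ell'}\quad\Longrightarrow\quad\hat z\ge H_{\ell'}(y_0+\hat y)-z_0.\tag{6}$$

Rescale around $\theta'$ by setting $\hat s^k(v)=\bar s^{\nu_k}(\theta'+\nu_kv)$, and let $\Omega=\{|v|\le RN\}$. Two properties hold for large $k$.

First,
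$$[\hat s^k]\cap\Omega\subset W-\tfrac c4Ne.\tag{7}$$
Otherwise, violating points multiplied by $\nu_k$ have a cluster point $(\hat y,\hat z)$ of norm at most $Rr$, with $\theta'+(\hat y,\hat z)\in X_{\ell'}$. Here either $\ell'\in J^0$, or $\ell'\in J$ and $\lambda_{\ell'}(\hat y,\hat z)\le-cr/4$. Both cases contradict (5) and (6).

Second, $\hat s^k\le F\hat s^k$ on $\Omega$. Indeed, every state considered possible at the corresponding signals lies within $2Rr$ of $\theta'$. By (1) and (4), $u(\theta^\circ)$ exceeds payoffs at all these states by a positive margin that does not depend on $k$. By (T1) and (T2), the margin stays positive when the posterior is replaced by $f$. Since $\bar s^{\nu_k}$ is an equilibrium, Lemma 1(ii) gives the claim.

The second property covers levels in $J$, and (7) covers levels in $J^0$. Thus $[\hat s^k]\cap\Omega\subset\Psi([\hat s^k])$. Starting from (7) and using the range of $\Psi$, induction on $j\le N$ gives
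$$[\hat s^k]\cap\{|v|\le RN-2j\}\subset\Psi^j(W)-\tfrac c4Ne.$$

Since $\theta'+(y,\zeta)\in X_\ell$, there are points $v^k\in[\hat s^k]_\ell$ with $\nu_kv^k\to(y,\zeta)$. By (5), $|(y,\zeta)|<(R-2)r$. Taking $j=N$, we obtain $v^k+\frac c4Ne\in\Psi^N(W)_\ell$ for large $k$.

Finally, let $\xi^k=x^k-v^k-\frac c4Ne$. Then $\nu_k\xi^k\to(z-\zeta-cr/4)\,e$, and the coefficient is at least $5cr/8$ by (5). So for large $k$, all the forms $\lambda_{\ell'}$ are positive at $\xi^k$. This gives $W+\xi^k\subset W$, and hence $\Psi^N(W)+\xi^k\subset\Psi^N(W)$. Therefore $x^k\in\Psi^N(W)_\ell$, a contradiction. ∎

### B.3 Lower limits exclude sustainable patterns

**Lemma 6.** *For each $\mu>0$ there is $\eta>0$, depending only on $\mu$, $M$ and $f$, with the following property. Let $Y$ be a lower limit of $u$ and let $W$ be a pattern. Let $\theta^1\in Y_{\ell_0}$ for some $\ell_0\in J$, and let $q\in\mathbb R^{d-1}$ satisfy $|q|\le\eta$. Suppose that*

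*(a) for $\ell\in J$, the points $\theta^1+(y,z)\in Y_\ell$ satisfy $z\le(p_\ell+q)\cdot y+o(|y|)$ as $y\to0$;*

*(b) $\theta^1\notin Y_\ell$ for $\ell\in J^1$;*

*(c) $u(\theta^1)\succeq_\mu u(\theta^\circ)$.*

*Then $W$ is not sustainable at $\theta^\circ$.*

*Proof.* Let $S(y,z)=(y,z+q\cdot y)$. The vector $(\varepsilon_j-\varepsilon_i)_{j\ne i}$ has a density. Composition with invertible affine maps is continuous in $L^1$, as one sees by approximating the density by continuous functions with compact support. So we can choose $\eta\in(0,1)$ such that, for all $i$ and $|q|\le\eta$, the laws of
$$\big(S^{-1}(\varepsilon_j-\varepsilon_i)\big)_{j\ne i}\qquad\text{and}\qquad\big(\varepsilon_j-\varepsilon_i+\eta e\big)_{j\ne i}\tag{8}$$
are within $\mu/(2M)$ in total variation.

Suppose that $W$ is sustainable. Take $c=\eta/4$ and $N$ as in (2). Iterating (2) gives
$$\Psi^n(W)\supset W+cne\qquad\text{for every multiple }n\text{ of }N.\tag{9}$$

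Let $(\nu_k)$ be the sequence defining $Y$, and choose $x^k\to\theta^1$ with $x^k\notin[\underline s^{\nu_k}]_{\ell_0}$. For $r>0$, choose multiples $n=n_k$ of $N$ with $\nu_kn_k\to r$. Set
$$\hat s^k(v)=\underline s^{\nu_k}(x^k+\nu_kSv),\qquad\Omega=\{|v|\le4n\}.$$
Two properties hold when $r$ is small and $k$ is then large.

First,
$$(W+cne)\cap\Omega\subset[\hat s^k].\tag{10}$$
Otherwise, violating points multiplied by $\nu_k$ have a cluster point $v$ with $|v|\le4r$ and $\theta^1+Sv\in Y_\ell$. Here either $\ell\in J^1$, or $\ell\in J$ and $\lambda_\ell(v)\ge cr$. For small $r$, the first case contradicts (b), since $Y_\ell$ is closed. The second contradicts (a), which gives $\lambda_\ell(v)\le o(r)$.

Second, $\hat s^k(v)\ge(F\hat s^k)(v+\eta e)$ for $v\in\Omega$. At the signal $x^k+\nu_kSv$, player $i$ faces the actions $\hat s_j^k\big(v+S^{-1}(\varepsilon_j-\varepsilon_i)\big)$, and the state lies within $10r$ of $\theta^1$. We pass from her interim payoff to the frozen payoff at $v+\eta e$ in three steps.

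1. Replace the state by $\theta^\circ$. By (c) and (A3), this yields a margin of at least $\mu-10\Lambda r$.
2. Replace the posterior by $f$. By (T1) and (T2), the loss of margin vanishes as $k\to\infty$.
3. Replace the first vector in (8) by the second. By (T1), the loss is at most $\mu/2$.

The total margin is positive, so Lemma 1(ii) gives the claim.

The second property covers levels in $J$, and (10) covers levels in $J^1$. Thus $(\Psi([\hat s^k])-\eta e)\cap\Omega\subset[\hat s^k]$. Starting from (10) and using $2+\eta\le3$, induction on $j\le n$ gives
$$\big(\Psi^j(W+cne)-j\eta e\big)\cap\{|v|\le4n-3j\}\subset[\hat s^k].$$
At $j=n$, (9) shows that the configuration in parentheses contains $W-\frac\eta2ne$. Its level $\ell_0$ contains the origin. Hence $x^k\in[\underline s^{\nu_k}]_{\ell_0}$, a contradiction. ∎

### B.4 Proofs of the main results

**Proof of Proposition 1.** Let $\kappa',\Lambda'$ be the constants of $u'$. Take $\eta$ from Lemma 6 for $u'$ and $\mu=\kappa'\delta/4$. Suppose that $D(y^*)>\delta$.

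*Step 1: Finding a contact point.* Let $\psi(y)=\eta\big(\sqrt{\alpha^2+|y-y^*|^2}-\alpha\big)$. This function is smooth and nonnegative, with $\psi(y^*)=0$ and $|\nabla\psi|\le\eta$. Since $D$ is upper semicontinuous, we can choose $\alpha>0$ so that $D-\psi<D(y^*)$ on $\partial B$.

Define $H_\ell$ by (3), and let
$$G_\ell(y)=\max_{y'\in B}\Big\{g_\ell(y')-\frac{|y-y'|^2}{2\gamma}\Big\}.$$
The functions $h$ and $g$ are bounded on $B$. So for $y\in B$, all optimizers in both definitions lie within some $r_\gamma=O(\sqrt\gamma)$ of $y$.

Let $y_0$ maximize $\max_\ell(G_\ell-H_\ell)-\psi$ over $B$. The maximum is at least $D(y^*)$. By semicontinuity, each cluster point $\bar y$ of $y_0$ as $\gamma\to0$ satisfies $D(\bar y)-\psi(\bar y)\ge D(y^*)$, so $\bar y\notin\partial B$. Fix $\gamma$ so small that
$$\operatorname{dist}(y_0,\partial B)>r_\gamma,\qquad\Lambda r_\gamma<\kappa\delta/2,\qquad\Lambda'r_\gamma\le\kappa'\delta/4.$$

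Let $m=\max_\ell(G_\ell-H_\ell)(y_0)$, attained at $\ell_0$. Then $m>\delta$. Put $z_0=H_{\ell_0}(y_0)$ and $q=\nabla\psi(y_0)$. The functions
$$\tilde G_\ell=G_\ell-m-\psi+\psi(y_0)$$
satisfy $\tilde G_\ell\le H_\ell$ on $B$ for every $\ell$.

*Step 2: The pattern at the contact point.* Let
$$J=\{\ell:\tilde G_\ell(y_0)=H_\ell(y_0)=z_0\},\qquad J^0=\{\ell:H_\ell(y_0)>z_0\},$$
and let $J^1$ consist of the remaining levels. Then $\ell_0\in J$, and $G_\ell(y_0)<z_0+m$ for $\ell\in J^1$.

By their definitions, $H_\ell$ is touched from above at $y_0$ by a smooth function, and $\tilde G_\ell$ is touched from below by one. For $\ell\in J$, both are therefore squeezed between two smooth functions that agree at $y_0$. So they are differentiable there with a common gradient $p_\ell$, and $\nabla G_\ell(y_0)=p_\ell+q$. This defines a pattern $W$.

*Step 3: The contradiction.* By Lemma 5, $W$ is sustainable for $u$ at $\theta^\circ=(y_0,z_0+\delta/2)$. Since $u'(\theta^\circ)\succeq_0u(\theta^\circ)$, frozen best responses are higher under $u'$. So $W$ is also sustainable for $u'$.

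Let $Y$ be the lower limit with boundary $g$. Let $y''$ attain $G_{\ell_0}(y_0)$, and put $\theta^1=(y'',g_{\ell_0}(y''))\in Y_{\ell_0}$. Its last coordinate is
$$z_0+m+\frac{|y_0-y''|^2}{2\gamma}>z_0+\delta.$$
Thus (1) gives $u'(\theta^1)\succeq_\mu u'(\theta^\circ)$. If $\theta^1+(y,z)\in Y_\ell$ and $y$ is small, then $y''+y\in B$, and the definition of $G_\ell$ gives
$$z\le G_\ell(y_0+y)-(z_0+m).$$
This implies conditions (a) and (b) of Lemma 6. So $W$ is not sustainable for $u'$ at $\theta^\circ$, a contradiction. ∎

**Proof of Theorems 1 and 2.** Apply Proposition 1 with $u'=u$. Since $|D|\le M/\kappa$, its hypothesis holds for large $\rho$. As $\delta$ and $y^*$ are arbitrary, $g\le h$ for every upper limit and every lower limit, whatever their sequences and priors.

Conversely, suppose that the two limits are taken along the same sequence and under the same prior. Since $\underline s^\nu\le\bar s^\nu$, we have $X_\ell\cup Y_\ell=\mathbb R^d$, and so $h\le g$. Every sequence has a subsequence along which both limits exist. It follows that all upper and lower limits have the same boundary $\tau$. Each $\tau_\ell$ is both lower and upper semicontinuous, hence continuous.

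A compact set strictly below the graph of $\tau_\ell$ misses $[\bar s^\nu]_\ell$ for small $\nu$. Otherwise some upper limit would contain a point below its own boundary. Likewise, a compact set strictly above the graph lies in $[\underline s^\nu]_\ell$ for small $\nu$. An action is determined by the levels below it, so parts (i) and (ii) of Theorem 1 follow. Near any $\theta\in\Theta^*$, the equilibrium $\bar s^\nu$ equals the constant $s^*(\theta)$ for small $\nu$. Letting $\nu\to0$ in the optimality condition at $\theta$ gives part (iii).

For Theorem 2, use Proposition 1 with $D=\max_\ell(\tau'_\ell-\tau_\ell)$. In part (i), $D$ is bounded above by Lemma 2(ii), so letting $\rho\to\infty$ gives $D\le0$. In part (ii), $|D|\le M/\kappa$ on the ball. Any $\rho>2M/(\kappa\eta)$ then gives $D(y^*)\le\delta$, and we may exchange $u$ and $u'$.

It remains to prove the Lipschitz bound. Let $u'(a,\theta)=u\big(a,\theta+(w,\Lambda|w|/\kappa)\big)$. By (1) and Theorem 2(i), $\tau_\ell(y+w)-\Lambda|w|/\kappa\le\tau_\ell(y)$ for all $y$ and $w$. ∎

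## Appendix C. Proofs for Section 4

For an action profile $a$ and a level $\ell=(i,b)$, write $\ell\le a$ if $b\le a_i$. Define
$$\sigma_a=\max_{\ell\le a}\tau_\ell\quad(a\ne\underline a),\qquad\sigma^a=\min_{\ell\not\le a}\tau_\ell\quad(a\ne\bar a).$$
On $\Theta^*$, we have $s^*\ge a$ exactly above the graph of $\sigma_a$, and $s^*\le a$ exactly below the graph of $\sigma^a$.

**Lemma 7.** *Suppose that $\mathcal G(y_0,p)$ selects $a$ at $z_0$.*

*(i) If $p$ is a supergradient of $\sigma_a$ at $y_1$, then $\sigma_a(y_1)\le z_0+(\Lambda/\kappa)|y_1-y_0|$.*

*(ii) If $p$ is a subgradient of $\sigma^a$ at $y_1$, then $\sigma^a(y_1)\ge z_0-(\Lambda/\kappa)|y_1-y_0|$.*

*Proof.* Reversing the orders on actions and replacing $(\theta,\varepsilon)$ by $(-\theta,-\varepsilon)$ preserves (A1)–(A3) and exchanges the two statements. So we prove only (i).

Let $W$ be the pattern with $J=\{\ell\le a\}$, all slopes equal to $p$, and $J^0=L\setminus J$. We first show that $W$ is sustainable at $\theta^\circ=(y_0,z_0+t)$ for every $t>0$.

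Let $w^\nu$ be the greatest equilibrium of $\mathcal G(y_0,p)$ under a constant prior. By Theorem 1 and Lemma 2, there are $t'\in(0,t)$ and $K>0$ such that, for all small $\nu$:

- $w^\nu=a$ on $[z_0-t',z_0+t']$;
- $w^\nu\le a$ on $(-\infty,z_0]$;
- $w^\nu=\underline a$ on $(-\infty,z_0-K]$.

Fix such a $\nu$, small enough that the state and all signals of this section lie within $t'/2$ of one another. Let $w$ equal $w^\nu$ on $(-\infty,z_0]$ and $a$ elsewhere. Put $s(v)=w(z_0+\nu\lambda_p(v))$.

We claim that $s\le Fs$. At a signal at most $z_0+t'/2$, a player meets only signals at which $w=w^\nu$, and only states below $z_0+t$. The claim then follows from (A2) and Lemma 1(ii). At a higher signal, all her opponents play $a$. Since $a$ is a Nash equilibrium at $(y_0,z_0)$, the claim again follows from (A2) and Lemma 1(ii).

As $s\le a$, we get $[s]\subset\Psi([s])$. Also, $W\subset[s]\subset W-(K/\nu)e$. Hence, for every $N$,
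$$\Psi^N(W)\supset\Psi^N([s])+(K/\nu)e\supset W+(K/\nu)e.$$
Taking $N\ge K/(c\nu)$ gives (2), so $W$ is sustainable.

Now suppose that (i) fails, and put $\theta^1=(y_1,\sigma_a(y_1))$. By (1), for small $t$ we have $u(\theta^1)\succeq_\mu u(\theta^\circ)$ with $\mu>0$. Any lower limit $Y$ has boundary $\tau$. So $\theta^1\in Y_{\ell_0}$ for some $\ell_0\in J$, and condition (a) of Lemma 6 holds with $q=0$. Condition (b) is vacuous. Lemma 6 then contradicts the sustainability of $W$. ∎

**Proof of Theorem 3.** Suppose that $a\ne\underline a$. The function $\sigma_a$ is $(\Lambda/\kappa)$-Lipschitz. By Rademacher's theorem, it is differentiable at points $y_1$ arbitrarily close to $y$, with gradients of norm at most $\Lambda/\kappa$. Applying Lemma 7(i) at these points and letting $y_1\to y$ gives $\sigma_a(y)\le z$. Since $(y,z)\in\Theta^*$, we obtain $s^*(y,z)\ge a$. This inequality is trivial if $a=\underline a$. The reverse inequality follows in the same way from Lemma 7(ii). ∎

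**Proof of Theorem 4.** We have $\sigma_{\bar a}=\sigma^{\underline a}=\tau$. The section $\mathcal G(y,p)$ selects $\bar a$ above $\Gamma(y,p)$ and $\underline a$ below it. So Lemma 7 with $y_0=y_1=y$ shows that $\tau$ is a viscosity solution.

For uniqueness, we first record three properties of $\Gamma$.

1. For any level $\ell$, $\Gamma(y,p)$ lies between $\tau^0_\ell(y)$ and $\tau_\ell^0(y)+M/\kappa$. This follows from Lemma 2(ii).
2. $\Gamma(\cdot,p)$ is $(\Lambda/\kappa)$-Lipschitz. This follows from (1) and Theorem 2(i), applied to sections.
3. There is a function $\omega$ with $\omega(0+)=0$ such that $\Gamma(y,p+q)-\Gamma(y,p)\le\omega(\alpha)$ for all $y$, $p$ and $|q|\le\alpha$.

To prove the third, compare $u^{y,p}$ with the game $u^{y,p+q}(a,\theta+|q|e)$. The latter is higher in the order $\succeq_0$ over the unit ball. By Lemma 3,
$$D(y')=\Gamma(y,p+q)-\Gamma(y,p)-|q|+q\cdot y'.$$
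If $|q|<\eta$, Proposition 1 gives $\Gamma(y,p+q)-\Gamma(y,p)\le\delta+|q|$. Here $\eta$ does not depend on $y$ or $p$, as required.

Let $\sigma_1$ and $\sigma_2$ be Lipschitz viscosity solutions, with Lipschitz constant $K$. They satisfy (HJ) almost everywhere, so $\sigma_1-\sigma_2$ is bounded by the first property. For $\alpha,\gamma>0$, the function
$$\sigma_1(y)-\sigma_2(y')-\frac{|y-y'|^2}{2\gamma}-\alpha\sqrt{1+|y|^2}$$
therefore attains its maximum at some $(y,y')$. The vector $p=(y-y')/\gamma$ is a subgradient of $\sigma_2$ at $y'$, so $|y-y'|\le K\gamma$. For some $|q|\le\alpha$, the vector $p+q$ is a supergradient of $\sigma_1$ at $y$. Hence
$$\sigma_1(y)-\sigma_2(y')\le\Gamma(y,p+q)-\Gamma(y',p)\le\omega(\alpha)+(\Lambda/\kappa)K\gamma.$$
By maximality, the right side also bounds $\sigma_1(\hat y)-\sigma_2(\hat y)-\alpha\sqrt{1+|\hat y|^2}$ for every $\hat y$. Letting $\alpha,\gamma\to0$ gives $\sigma_1\le\sigma_2$. Exchanging the two functions gives equality. ∎
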